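\documentclass[pre,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Arbitrarily Many Folds of Time-Periodic Solutions in Driven-Damped
Granular Crystals at Every Driving Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider time-periodic states of a precompressed granular crystal with
on-site damping, held between a harmonic actuator and a fixed wall. For a trimer
of 21 beads, earlier numerical continuation at one frequency in each spectral
gap showed that the state selected by the drive disappears in a fold as the
amplitude grows. We prove that, for weak damping, the response folds back at
every driving frequency, and that it does so arbitrarily often. Given an integer
$k$ and a compact range of frequencies, there is a finite amplitude which no
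path of periodic solutions can reach from rest without reversing direction at
least $k$ times, once the damping is small enough. This holds for all symmetric
trimers with at least seven cells, whatever the bead materials, and for all
sufficiently long periodic chains. Contacts may open, and no nonresonance
condition is imposed. We obtain a similar result for continuation toward low
frequency. For arbitrary positive damping, we show that periodic states exist at
all amplitudes. They are exponentially localized, uniformly in the length of the
chain, as long as the amplitude does not exceed the total precompression.
\end{abstract}

\maketitle

\section{Introduction}

Chains of elastic beads in Hertzian contact can be tuned from nearly linear to
strongly nonlinear behavior by a static load. This has made them a standard
setting for the study of solitary waves, shocks and discrete breathers
\cite{Nesterenko,review}. When such a chain is damped and driven at one end, its
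response can change abruptly with the amplitude of the drive, an effect that has
been used for acoustic switching and rectification \cite{Boechler}.

Our subject is the folds of the time-periodic response that underlie such
changes. They were found in dimers by Hoogeboom \emph{et al.}~\cite{dimer}.
Charalampidis \emph{et al.}~\cite{trimer} studied a trimer of 21 steel and
tungsten carbide beads, numerically and experimentally. At one frequency in each
of the two gaps, they found that the nearly linear state merges with a nonlinear
surface mode in a saddle-node bifurcation. Their continuation in frequency
produced many further loops, for which no explanation was offered. Later studies
have addressed nonlinear resonances of finite chains \cite{Lydon,sonic}, and
additional branches and homoclinic tangles in the dimer \cite{global}. The
global bifurcation diagrams in these works are computed at particular parameter
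values.

The available analytical results are of a different kind. The theory of
supratransmission estimates a fold from envelope or rotating-wave models
\cite{Geniet,Khomeriki,Susanto}. Degree theory gives a periodic response at any
forcing amplitude for a large class of damped systems \cite{Breunung}, but does
not decide whether the response curve turns. For pinned chains with weak
anharmonicity and nonresonant forcing, the periodic state is unique
\cite{Garrido}. Recurring folds are familiar from the Duffing oscillator
\cite{Parlitz,Yagasaki}, which has one degree of freedom. They also occur in
supercritical elliptic problems, where Dancer \cite{Dancer} used analyticity and
the growth of the Morse index; see also \cite{Bahri} for the subcritical case.
We know of no corresponding theorem for a granular chain. There the force is not
analytic, and damping destroys the variational structure of the periodic
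problem.

The aim of this work is to prove that the folding seen in \cite{trimer} occurs
at every frequency when the damping is weak, and that the number of folds grows
without bound as the damping vanishes. The argument is as follows. On an
undamped branch that never turns, a renormalized action is almost monotone and
is bounded above. Such a branch must therefore contain large-amplitude states in
which the compressed chain hardly vibrates. We then show that these states do
not exist, because the collisions that occur while the actuator is withdrawn
always heat the chain. The first step is in the spirit of Struwe's monotonicity
trick \cite{Struwe}. The second uses a multiplier of virial type, as in
\cite{Morawetz,Illner}.

In Sec.~\ref{setup} we introduce the model and its balance laws.
Section~\ref{main} contains the theorems and their proofs, and
Sec.~\ref{concl} discusses their scope and some open questions. The Appendix
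deals with the lack of smoothness of the contact law.

\section{Theoretical Setup}\label{setup}

We use the model of \cite{trimer}, with arbitrary masses $M_n>0$ and contact
coefficients $A_n>0$:
\begin{gather}
M_n(\ddot u_n+\gamma\dot u_n)=f_{n-1}-f_n,\quad 1\le n\le N,\qquad
u_0=a\cos\omega t,\quad u_{N+1}=0,\label{eom}\\
f_n=A_n[r_n]_+^{3/2},\qquad r_n=\delta_n+u_n-u_{n+1},\qquad 0\le n\le N .
\end{gather}
Here $[x]_+=\max(x,0)$, $a\ge0$, $\omega>0$, and $\gamma=1/\tau\ge0$ is the
damping rate. The static overlaps satisfy $A_n\delta_n^{3/2}=F$, where $F>0$ is
the static load. We put
\begin{equation}
D=\sum_{n=0}^N\delta_n,\qquad w_n=\frac{\delta_n}{D},\qquad
c_n=\sum_{j=n}^Nw_j ,
\end{equation}
so that $1=c_0>c_1>\dots>c_{N+1}=0$. Sums containing $M_n$ run over
$1\le n\le N$ unless indicated otherwise.

``Periodic'' always means periodic with period $T=2\pi/\omega$, and a solution
is identified with its data $X=(u(0),\dot u(0))$. The mean over a period is
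$\av{\cdot}$, and $\|g\|^2=\av{g^2}$. Constants $C$ may change from line to line
and, except in Theorem~\ref{thm:exist}(b), may depend on the chain.

\subsection{Averaged balance laws}

The potential energy is $V=\frac25\sum_nA_n[r_n]_+^{5/2}$, and
$0\le f_n\le CV^{3/5}$. A bound on $V$ bounds each $r_n$ from above, and hence
also from below, because $\sum_nr_n=D+u_0$. The energy balance
\begin{equation}
\frac{d}{dt}\Big(V+\frac12\sum M_n\dot u_n^2\Big)
=f_0\dot u_0-\gamma\sum M_n\dot u_n^2\label{energy}
\end{equation}
shows that solutions are global. The flow is $C^1$ in the data and parameters.

For a periodic solution, averaging Eq.~\eqref{eom} shows that all contacts carry
the same mean force $\bar f$. We define the mean kinetic energy and the action
by
\begin{equation}
K=\frac12\sum M_n\|\dot u_n\|^2,\qquad W=\av V-K .
\end{equation}
Averaging Eq.~\eqref{energy}, and averaging Eq.~\eqref{eom} against $u_n$, gives
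\begin{equation}
2\gamma K=\av{f_0\dot u_0}\le a\omega\bar f,\qquad
\av{f_0u_0}+D\bar f=\tfrac52\av V-2K=\tfrac12\av V+2W .\label{virial}
\end{equation}
The left side of the second identity is at most $C(a+D)\av V^{3/5}$. By Young's
inequality,
\begin{equation}
\av V+8W\le C(a+D)^{5/2}.\label{Wbound}
\end{equation}
Thus a lower bound on $W$ bounds $\av V$ and $K$. It then bounds the energy at
some time and, by Eq.~\eqref{energy}, bounds $X$. These bounds are uniform on
compact sets of parameters.

Now let $\gamma=0$. Written in the phase $\theta=\omega t$, Eq.~\eqref{eom} is
the Euler--Lagrange equation of $W$. Along any $C^1$ family of periodic
solutions we therefore have
\begin{equation}
dW=W_a\,da+W_\omega\,d\omega,\qquad
W_a:=\av{f_0\cos\omega t},\qquad W_\omega:=-2K/\omega .\label{dW}
\end{equation}
By Eq.~\eqref{Wbound}, on compact sets of parameters,
\begin{equation}
|W_a|+|W_\omega|\le C(1+|W|).\label{gronwall}
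\end{equation}

\subsection{Deviation from the quasi-static state}

A chain without inertia would follow $u_n=c_nu_0$. Let $s=D+u_0$ be the total
compression, and put
\[
z_n=u_n-c_nu_0,\qquad y_n=\frac{z_n-z_{n+1}}{w_n},\qquad
G(x)=\Lambda[x]_+^{5/2},\qquad \Lambda=\tfrac25FD^{-3/2}.
\]
Then $z_0=z_{N+1}=0$, $\sum w_ny_n=0$, $f_n=G'(s+y_n)$ and
$V=\sum w_nG(s+y_n)$. We introduce the excess potential energy, the excess force
and the virial:
\begin{equation}
\Pi=V-G(s),\qquad p=\sum w_nf_n-G'(s),\qquad R=\sum w_ny_nf_n .
\end{equation}
Both $G$ and $G'$ are convex, and $xG'(x)=\frac52G(x)$. Hence
\begin{equation}
p\ge0,\qquad 0\le\Pi\le R=\tfrac52\Pi-sp .\label{convex}
\end{equation}
We also need
\begin{equation}
\Lambda\max_n|z_n|^{5/2}\le C\Pi\quad\text{if }s\ge0,\qquad\qquad
p\le C\Pi^{3/5}\quad\text{for all }s,\label{coercive}
\end{equation}
where the first constant depends only on the $w_n$. To see this, write
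$\Pi=\sum w_n[G(s+y_n)-G(s)-G'(s)y_n]$. Each bracket is nonnegative, and it is
at least $G(y_n)$ when $s,y_n\ge0$, because $G''$ is nondecreasing. Since
$\sum w_ny_n=0$, we have $\max|y_n|\le C\max[y_n]_+$. So
$\Lambda\max|y_n|^{5/2}\le C\Pi$ for $s\ge0$, which gives the first bound. For
$s\ge0$ the second follows from $p\le C\max|y_n|^{3/2}$, which holds because
$G''$ is H\"older continuous with exponent $1/2$. For $s<0$ it is immediate,
since then $\Pi=V$.

For an undamped periodic solution, define the renormalized action
\begin{equation}
Y=W-\av{G(s)}=\av\Pi-K,\qquad Y_a=W_a-\av{G'(s)\cos\omega t}.
\end{equation}
Subtracting $\av{G'(s)u_0}+D\av{G'(s)}=\frac52\av{G(s)}$ from the second
identity in Eq.~\eqref{virial} gives the relation on which the paper rests:
\begin{equation}
aY_a=2Y+\tfrac12\av\Pi-D\av p\ \ge\ 2Y+\tfrac25\av\Pi-C .\label{key}
\end{equation}
Next, averaging Eq.~\eqref{eom} against $z_n$ gives
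$\av R=\sum M_n\av{\dot u_n(\dot u_n-c_n\dot u_0)}\le3K+Ca^2\omega^2$. Since
$\Pi\le R$, it follows that
\begin{equation}
Y\le\tfrac23\av\Pi+Ca^2\omega^2,\qquad Y\le2K+Ca^2\omega^2 .\label{Yupper}
\end{equation}

\subsection{A condition on the mass distribution}

Fix $b=0.939$ and $\lambda=0.6$. These numbers are chosen so that
\begin{equation}
\cos h+2h\sin h\ge b+\lambda h,\qquad 0\le h\le\pi/2 .\label{trig}
\end{equation}
Indeed, for $h\le\frac14$ the left side is at least $1+\frac{71}{48}h^2$, and
$1+\frac{71}{48}h^2-\lambda h\ge1-\frac{12}{71}\lambda^2>b$. On
$[\frac14,\frac\pi2]$ its derivative $\sin h+2h\cos h$ is concave and exceeds
$\lambda$ at both ends.

Our only assumption on the chain is
\begin{equation}
\sum M_n\psi(c_n)<0,\qquad
\psi(c)=\frac\pi2c^2-bc-\lambda\Big[\frac\pi2c-1\Big]_+ .\tag{H}\label{H}
\end{equation}
It does not involve $F$, $\omega$ or $\gamma$. By a \emph{symmetric trimer} we
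mean a chain of $L$ identical cells with $M_1=M_3$, $\delta_1=\delta_2$ and
$\delta_0=\delta_N\ge\delta_3/2$. Flat walls made of the material of the end
beads give $\delta_0=2^{-1/3}\delta_3$. The chain of \cite{trimer} is therefore
a symmetric trimer with $L=7$.

\begin{lemma}\label{lem:H}
Condition \eqref{H} holds for every symmetric trimer with $L\ge7$. It also holds
for any periodic chain with given end contacts, once $N$ is large enough.
\end{lemma}

\begin{proof}
We have
\[
\int_0^1\psi\,dc=\frac\pi6-\frac b2-\frac\lambda\pi\Big(\frac\pi2-1\Big)^2
<-0.0081 .
\]
In a periodic chain the mass-weighted distribution of the $c_n$ tends to the
uniform distribution on $[0,1]$ as $N\to\infty$. This proves the second claim.

For the trimer, let $\ell=(2\delta_1+\delta_3)/D\le1/L$,
$\varrho=L\ell/2\le\frac12$ and $\varrho_0=\frac2\pi-\frac12$. Divide
$[\frac12-\varrho,\frac12+\varrho]$ into $L$ intervals of length $\ell$. The
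three values $c_n$ of each cell lie in one of these intervals, with their center
of mass at its midpoint. So the mass-weighted mean of $c$ is $\frac12$, and that
of $c^2$ is at most $\frac14+\frac13\varrho^2+\frac16\ell^2$. By Jensen's
inequality, the mean of $[c-2/\pi]_+$ is at least its mean over the midpoints.
The midpoint rule is exact except on the interval containing $2/\pi$, where it
underestimates the average by at most $\ell/8$. Hence
\[
\frac{\sum M_n\psi(c_n)}{\sum M_n}\le
\Theta(\varrho)+\frac{\pi}{L^2}\Big(\frac1{12}+\frac\lambda{16}\Big),\qquad
\Theta(\varrho)=\frac\pi8-\frac b2+\frac{\pi\varrho^2}6
-\frac{\lambda\pi[\varrho-\varrho_0]_+^2}{8\varrho}.
\]
The function $\Theta$ is increasing, since
$\Theta'=\pi(\varrho/3-\frac\lambda8[1-\varrho_0^2/\varrho^2]_+)$ and
$1-\varrho_0^2/\varrho^2\le2\varrho/(3\sqrt3\varrho_0)<3\varrho$. Thus
$\Theta(\varrho)\le\Theta(\frac12)=\int_0^1\psi\,dc<-0.0081$. The remaining term
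is below $0.0078$ for $L\ge7$.
\end{proof}

\section{Main Results}\label{main}

A \emph{sweep} in a parameter $\xi\in\{a,\omega\}$ is a continuous path of
periodic solutions, parametrized by a compact interval, along which $\xi$ is
weakly monotone and all other parameters are fixed. A continuation curve with
$k-1$ turning points consists of $k$ sweeps. The \emph{rest state} is
$(a,X)=(0,0)$. Our principal result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{H}. For every compact set $\Omega\subset(0,\infty)$ and every
$k\ge1$ there are $a_k<\infty$ and $\gamma_k>0$ with the following property. If
$\omega\in\Omega$ and $0\le\gamma\le\gamma_k$, then no path made of $k$
amplitude sweeps joins the rest state to a periodic solution of amplitude $a_k$.
\end{theorem}

For the chain of \cite{trimer}, one may take for $\Omega$ an interval containing
both gaps and both optical bands. We first show that the damped solutions do
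connect the rest state to every amplitude. We then prove the heating lemma,
deduce Theorem~\ref{thm:main} and its consequences for the bifurcation diagram,
and finally treat continuation in frequency.

\subsection{Periodic states at every amplitude}

The next theorem needs neither \eqref{H} nor weak damping. Part (a) is a
standard use of degree theory \cite{LS,Breunung}. The decay argument in part (b)
is a discrete form of Toupin's energy method \cite{Toupin}.

\begin{theorem}\label{thm:exist}
Let $\gamma>0$ and $\omega>0$.

(a) For every $a_*>0$ there is a compact connected set $\mathcal C$ of periodic
solutions $(a,X)$ with $0\le a\le a_*$ that contains the rest state and a
solution with $a=a_*$.

(b) Every periodic solution with $a\le D$ satisfies
$\|\dot u_n\|\le Ce^{-\kappa n}$. The constants $C,\kappa>0$ depend only on
$\omega$, $\gamma$, $F$ and positive upper and lower bounds for the $M_n$ and
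$A_n$. They do not depend on $N$ or $a$.
\end{theorem}

\begin{proof}
(a) Equation \eqref{virial} gives
$\frac52\av V\le(a+D+a\omega/\gamma)\bar f$, and $\bar f\le C\av V^{3/5}$. So
$\av V$, $K$ and $X$ are bounded for $a\le a_*$. At $a=0$ we get $K=0$, and the
only periodic solution is $X=0$. Its linearization is asymptotically stable, so
it is a fixed point of the period map with index one. The Leray--Schauder
continuation theorem \cite{LS} now gives $\mathcal C$.

(b) Since $\av{f_n}=\bar f>0$, each $r_n$ takes the value
$\delta_n(\bar f/F)^{2/3}$ at some time. Hence
\begin{equation}
|r_n(t)-\delta_n(\bar f/F)^{2/3}|\le T\|\dot r_n\| .\label{osc}
\end{equation}
Summing and averaging gives $D(\bar f/F)^{2/3}\le D+2\pi a+C\sqrt{NK}$. We have
$K\le a\omega\bar f/(2\gamma)$, $a\le D$ and $N\le CD$. Therefore
$\bar f^{2/3}\le C(1+\bar f^{1/2})$, that is, $\bar f\le C$.

The periodic Green's function $e^{-\gamma t}/(1-e^{-\gamma T})$ of
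$d/dt+\gamma$ has oscillation one on $[0,T]$. Both $f_{n-1}$ and $f_n$ are
nonnegative with integral $\bar fT$, so $M_n|\dot u_n|\le\bar fT$. By
Eq.~\eqref{osc}, $r_n\le C$ and hence $|\dot f_n|\le C|\dot r_n|$ for $n\ge1$.

Consider the mean flux $J_n=\av{f_n\dot u_{n+1}}=\av{f_n\dot u_n}$. It satisfies
$J_{n-1}-J_n=\gamma M_n\|\dot u_n\|^2$, $J_N=0$ and $J_0\le\bar f^2T/M_1$. For
$1\le n<N$, Wirtinger's inequality gives
\[
J_{n+1}\le J_n=\av{(f_n-\bar f)\dot u_{n+1}}
\le\omega^{-1}\|\dot f_n\|\,\|\dot u_{n+1}\|\le C(J_{n-1}-J_{n+1}).
\]
Thus $J_{n+1}\le\frac{C}{1+C}J_{n-1}$, and the claim follows.
\end{proof}

\subsection{Heating by loss of contact}

If $a\gg D$, the chain is loose for almost half of each period. The next lemma
says that it cannot both leave and re-enter the compressed phase
quasi-statically.

\begin{lemma}\label{lem:heat}
Assume \eqref{H}. There is $d_0\in(0,\frac12)$ such that no sequence of undamped
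periodic solutions satisfies
\[
D/a\le d_0,\qquad a^{1/2}/\omega^2\to\infty,\qquad
K=O(a^2\omega^2),\qquad \av\Pi=o(a^2\omega^2).
\]
\end{lemma}

\begin{proof}
Suppose there is such a sequence; $d_0$ is fixed at the end. Measure lengths in
units of $a$ and time in units of $1/\omega$. The equations keep their form,
with the same $M_n$, $w_n$ and $c_n$. We now have $s=d+\cos t$ with $d=D/a$, and
\[
\Lambda\to\infty,\qquad K=O(1),\qquad \av\Pi\to0 .
\]
Passing to a subsequence, we may assume that $d$ converges. Put $h_*=\arccos d$
and $t_*=\pi-h_*$. Then $s\ge0$ on $[0,t_*]$ and $s\le0$ on $[t_*,\pi]$.

\emph{The compressed phase.} We have
$M_n\ddot z_n=f_{n-1}-f_n-M_nc_n\ddot s$. Let $\chi\ge0$ be a fixed nonzero
smooth function whose support lies in $(0,t_*)$ for all members of the sequence.
Testing with $\chi z_n$ gives
\[
\int\chi\sum M_n\dot z_n^2
=\int\chi\Big(R+\ddot s\sum M_nc_nz_n\Big)-\int\dot\chi\sum M_nz_n\dot z_n .
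\]
On $[0,t_*]$, Eqs.~\eqref{convex} and \eqref{coercive} give
$0\le R\le\frac52\Pi\to0$ in $L^1$ and $z\to0$ in $L^2$, while $\dot z$ is
bounded in $L^2$. So the right side tends to zero. Hence
$E=\Pi+\frac12\sum M_n\dot z_n^2$ tends to zero in $L^1$ on every compact
subinterval of $(0,\lim t_*)$. Moreover, on $[0,t_*]$,
\[
\dot E=\dot s\,p-\ddot s\sum M_nc_n\dot z_n\le C\sqrt E ,
\]
because $\dot s\le0$ and $p\ge0$. Here $C$ does not depend on $\Lambda$. Thus
$\sqrt{E(t_*)}\le\sqrt{E(t)}+C(t_*-t)$, and so $E(t_*)\to0$.

Set $x_n=u_n+c_nd=z_n+c_ns$. Then $r_n=x_n-x_{n+1}$, $x_0=s$ and $x_{N+1}=0$.
We have shown that
\begin{equation}
x_n=o(1),\qquad \dot x_n=-c_n\sin h_*+o(1),\qquad V=o(1)
\qquad\text{at }t=t_* .\label{exit}
\end{equation}

\emph{The loose phase.} Let $m$ be the number of beads with $c_n>2/\pi$, and
write $h=\pi-t$. On $[t_*,\pi]$ define
\[
Q=\sum M_n(x_n+b-d)\dot x_n+h\Big(2V+\sum M_n\dot x_n^2\Big)
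+\lambda\sum_{n\le m}M_n(x_n+h\dot x_n).
\]
We use Eq.~\eqref{energy}, the identity
$\sum_{n=1}^Nx_n(f_{n-1}-f_n)=sf_0-\frac52V$, and $s=d-\cos h$,
$\dot s=-\sin h$. The kinetic terms cancel, and we obtain
\begin{equation}
\dot Q=-\big(\cos h+2h\sin h-b-\lambda h\big)f_0
-\lambda hf_m-(b-d)f_N-\tfrac92V\le0
\end{equation}
by Eq.~\eqref{trig}. No information on the order or multiplicity of the
collisions is needed.

On this interval $V=\Pi$, so $[r_n]_+\to0$ in $L^{5/2}$. The $r_n$ are
equicontinuous because $K=O(1)$, so the convergence is uniform. It follows that
$x_n(\pi)=s(\pi)-\sum_{j<n}r_j(\pi)\ge d-1-o(1)$. Combining this with
$Q(\pi)\le Q(t_*)$ and Eq.~\eqref{exit}, we find
\[
S:=\sum M_n\big(x_n(\pi)+b-d\big)\dot x_n(\pi)\le\Psi(d)+o(1),
\]
where
\[
\Psi(d)=\sum M_n\big[h_*c_n^2\sin^2h_*-(b-d)c_n\sin h_*\big]
-\lambda\sum_{n\le m}M_n\big(c_nh_*\sin h_*-1+d\big).
\]
The function $\Psi$ is continuous, and $\Psi(0)=\sum M_n\psi(c_n)<0$. Choose
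$d_0$ so that $\Psi\le\Psi(0)/2$ on $[0,d_0]$. Then $S<0$ far enough along the
sequence.

The reversed functions $u(2\pi-t)$ are undamped periodic solutions with the same
$K$ and $\av\Pi$, and for them $S$ is replaced by $-S$. So also $-S<0$, a
contradiction.
\end{proof}

\subsection{Continuation in the driving amplitude}

A limit of damped sweeps need not be a curve, so we use a weaker notion. Let
$\gamma=0$, fix one of $a,\omega$, and call the other $\xi$. A \emph{monotone
set} over an interval $I$ is a set of periodic solutions $(\xi,X)$, $\xi\in I$,
that is compact over each compact subinterval and has a nonempty connected fiber
over each $\xi\in I$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:sard}
On a monotone set, $W$ depends only on $\xi$, and $W(\xi)$ is locally Lipschitz.
For almost every $\xi$, the derivative $W'(\xi)$ equals the quantity $W_\xi$ of
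Eq.~\eqref{dW}, evaluated at some solution in the fiber.
\end{lemma}

\begin{lemma}\label{lem:nobranch}
Assume \eqref{H} and fix $\omega>0$. There is no monotone set over a half-line
$a\ge a_0$.
\end{lemma}

\begin{proof}
Suppose there is one, with $a_0>0$. By Lemma~\ref{lem:sard}, $Y$ is a locally
Lipschitz function of $a$. For almost every $a$ we select a solution in the
fiber at which $Y'=Y_a$. Equations \eqref{key} and \eqref{Yupper} give
\[
aY'\ge\tfrac{13}5Y-C_1a^2
\]
for some constant $C_1$. Hence $a^{-13/5}(Y-\frac53C_1a^2)$ is nondecreasing.
Its limit at infinity is at most zero, because $Y\le W\le Ca^{5/2}$ by
Eq.~\eqref{Wbound}. Therefore $Y/a^2\le\frac53C_1$ on the whole half-line.

Equation \eqref{key} also gives
\[
\Big(\frac{Y}{a^2}\Big)'\ge\frac{\frac25\av\Pi-C}{a^3}.
\]
This has two consequences. First, $Y/a^2$ is bounded below. Second,
$\av\Pi/a^2\to0$ along some sequence $a\to\infty$, for otherwise $Y/a^2$ would
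grow at least logarithmically. Along that sequence $K=\av\Pi-Y=O(a^2)$. This
contradicts Lemma~\ref{lem:heat}.
\end{proof}

To pass to the damped problem we must rule out sweeps that escape to infinity,
at bounded amplitude, as $\gamma\to0$.

\begin{lemma}\label{lem:limit}
Let $\Gamma_j$ be sweeps in $\xi$ with damping $\gamma_j\to0$. Suppose that
their starting points are bounded, that $(a,\omega)$ stays in a compact subset
of $[0,\infty)\times(0,\infty)$, and that the frozen parameter converges. Then
the $\Gamma_j$ are uniformly bounded, and every Hausdorff limit of a subsequence
is a monotone set.
\end{lemma}

\begin{proof}
Assume first that the $\Gamma_j$ are uniformly bounded and converge to $\Gamma$.
Then $\Gamma$ is a compact connected set of undamped periodic solutions, and it
projects onto an interval. Take two points of $\Gamma$ over the same $\xi$ and
approximate them by points of $\Gamma_j$. By monotonicity, the parameter tends
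uniformly to $\xi$ on the subpaths between the approximating points. A limit of
these subpaths is connected, lies in the fiber, and contains both points. So
$\Gamma$ is a monotone set.

Now let $|W|\le B$ at the starting points. By Lemma~\ref{lem:sard},
Eq.~\eqref{gronwall} and Gronwall's inequality, there is $B'>B$ such that any
monotone set in the given parameter range that contains a point with $|W|\le B$
satisfies $|W|<B'$ throughout. If the $\Gamma_j$ were not uniformly bounded,
infinitely many would reach $|W|=B'$, by Eq.~\eqref{Wbound}. Cut each of these
at the first such point. The cut sweeps are uniformly bounded, so a subsequence
converges to a monotone set. That set contains a point with $|W|\le B$ and a
point with $|W|=B'$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails, there are $\gamma_j\to0$, $\omega_j\to\omega\in\Omega$ and
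paths of $k$ sweeps from the rest state to amplitude $j$. Pass to a subsequence
along which, for each $i\le k$, the largest amplitude on the $i$th sweep either
stays bounded or tends to infinity. Let $i$ be the first index of the second
kind. Applying Lemma~\ref{lem:limit} to the sweeps $1,\dots,i-1$ in turn shows
that the starting points of the $i$th sweeps are bounded, say with $a<a_0$.

Extract a subsequence along which the $i$th sweeps converge as closed sets, in
the sense of Kuratowski \cite{Kuratowski}. Lemma~\ref{lem:limit} applies to
their truncations at any fixed amplitude. So the part of the limit with
$a\ge a_0$ is a monotone set over a half-line. This contradicts
Lemma~\ref{lem:nobranch}.
\end{proof}

We now translate this into a statement about the bifurcation diagram. Call a
periodic solution \emph{critical} if it has a Floquet multiplier equal to one. A
\emph{turning point} of an arc of solutions is an interior local extremum of $a$
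along the arc. By the implicit function theorem, every turning point is
critical.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, let $\omega\in\Omega$ and
$0<\gamma\le\gamma_k$. Let $\mathcal C$ be the set of
Theorem~\ref{thm:exist}(a) with $a_*=a_k$. Then $\mathcal C$ contains at least
$k$ critical solutions, and at least three distinct solutions of one common
amplitude. If $\mathcal C$ has only finitely many critical solutions, it
contains an arc from the rest state to amplitude $a_k$, and every such arc has
at least $k$ turning points.
\end{corollary}

\begin{proof}
Suppose first that all fibers of $\mathcal C$ over $a$ are countable, and that
all but finitely many are finite. Around any $(a,X)\in\mathcal C$ choose a small
sphere in $X$ that misses the fiber over $a$. By compactness it also misses all
nearby fibers. Choosing two nearby amplitudes with finite fibers, we get an
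arbitrarily small cylinder around $(a,X)$ whose boundary meets $\mathcal C$ in a
finite set. A compact connected metric space with this property is locally
connected, and hence arcwise connected \cite{Kuratowski}. So $\mathcal C$
contains an arc from the rest state to amplitude $a_k$. An arc with fewer than
$k$ turning points consists of at most $k$ sweeps, which
Theorem~\ref{thm:main} excludes. In particular $a$ is not monotone along the
arc, so it takes some value at least three times.

A noncritical solution is isolated in its fiber. The supposition above therefore
holds whenever $\mathcal C$ has finitely many critical solutions. If it fails,
$\mathcal C$ has infinitely many critical solutions and an infinite fiber, and
the claims again hold.
\end{proof}

Rescaling displacements by $\mu$ and time by $\mu^{-1/4}$ changes $F$ to
$\mu^{3/2}F$ and multiplies $\omega$ and $\gamma$ by $\mu^{1/4}$. The small
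parameter is thus $\gamma F^{-1/6}$. Within the model, the results therefore
also hold at any fixed $\tau$ under a large enough load, with $\omega$ kept in a
fixed position relative to the linear spectrum.

\subsection{Continuation in the driving frequency}

The same mechanism forces loops in a continuation at fixed amplitude.

\begin{theorem}\label{thm:freq}
Assume \eqref{H} and fix $a\ge D/d_0$, $\omega_0>0$, $B>0$ and $k\ge1$. There
are $\omega_k\in(0,\omega_0)$ and $\gamma_k'>0$ with the following property. If
$0\le\gamma\le\gamma_k'$, then no path made of $k$ frequency sweeps in
$(0,\omega_0]$ joins a solution with $\omega=\omega_0$ and $|X|\le B$ to a
solution with $\omega=\omega_k$.
\end{theorem}

\begin{proof}
Otherwise, the argument used for Theorem~\ref{thm:main} produces a monotone set
over an interval $0<\omega\le\omega'$. Since $\av{G(s)}$ does not depend on
$\omega$, Lemma~\ref{lem:sard} and Eq.~\eqref{Yupper} give
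$-\omega Y'=2K\ge Y-C_2\omega^2$ almost everywhere. So
$\omega(Y-\frac13C_2\omega^2)$ is nonincreasing in $\omega$. Its limit at
$\omega=0$ is at most zero, because $Y$ is bounded above by Eq.~\eqref{Wbound}.
Hence $Y/\omega^2\le\frac13C_2$. On the other hand,
\[
-\omega\Big(\frac Y{\omega^2}\Big)'=\frac{2\av\Pi}{\omega^2}\ge0 .
\]
Thus $Y/\omega^2$ stays bounded as $\omega\to0$, and $\av\Pi=o(\omega^2)$ along
some sequence. Along it $K=\av\Pi-Y=O(\omega^2)$, which contradicts
Lemma~\ref{lem:heat}.
\end{proof}

\section{Conclusions \& Future Challenges}\label{concl}

We have shown that the folding of the periodic response, computed in
\cite{trimer} at two gap frequencies of one trimer, is a general property of
weakly damped Hertzian chains. It occurs at every frequency, for that trimer and
for all sufficiently long periodic chains, whether or not a surface mode is
nearby. The solutions connected to the rest state reach every amplitude, but the
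number of reversals they need in order to do so is unbounded as the damping
tends to zero. At large amplitude, the loss of contact also forces arbitrarily
many reversals in a continuation toward low frequency.

The theorems have clear limits. The thresholds $a_k$ and $\gamma_k$ come from
compactness and are not explicit. We therefore do not certify the bifurcation
values of \cite{trimer} at $\tau=2.1$~ms and $F=10$~N, and the folds we obtain
may lie beyond the experimental range of the Hertz law. We do not prove that the
turning points are quadratically nondegenerate, and we say nothing about the
chaotic motion observed past the first one. It would be interesting to find the
rate at which the number of folds grows as $\gamma\to0$, and to decide whether
there are infinitely many at fixed $\gamma>0$. Another question is whether
\eqref{H} can be dropped for short chains.

\appendix

\section{The action on monotone sets}

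Lemma~\ref{lem:sard} is a statement of Morse--Sard type. It needs proof, because
a function of low smoothness can be nonconstant on a connected set of critical
points \cite{Whitney}. This cannot happen for analytic functions \cite{Soucek},
and we reduce the Hertzian problem to countably many analytic ones.

By an \emph{analytic set} we mean the common zero set of a family of
real-analytic functions on an open subset of a Euclidean space. Such a set is a
countable union of connected analytic submanifolds. This follows by induction on
the dimension: on a connected analytic manifold, the zeros of an analytic
$g\not\equiv0$ are covered by countably many hypersurfaces, given in charts by
$\partial^\alpha g=0$, $\nabla\partial^\alpha g\ne0$. Call a set
\emph{$\sigma$-analytic} if it is a countable union of images of analytic sets
under analytic maps. This class is closed under countable unions, finite
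products, projections and, by taking fiber products, finite intersections.

Use the phase as the time $t$, and write the undamped problem as the autonomous
system
\[
\dot\nu=0,\qquad \ddot u_0=-u_0,\qquad M_n\ddot u_n=\nu(f_{n-1}-f_n),
\]
with $\nu=\omega^{-2}$. Let $Z$ be its state and $\varphi_t$ its flow. The
overlaps $r_n(Z)$ are affine functions of $Z$.

\begin{lemma}\label{lem:flow}
The graph $\{(Z,t,\varphi_tZ)\}$ of the flow is $\sigma$-analytic.
\end{lemma}

\begin{proof}
It suffices to find a $\sigma$-analytic subset $\mathcal G$ of the graph that
contains $(Z,t,\varphi_tZ)$ for every $Z$ and all sufficiently small $|t|$,
depending on $Z$. Indeed, by compactness any orbit segment then splits into
finitely many steps, each of which lies in $\mathcal G$ when read forward or
backward. The graph is thus a countable union of finite compositions of
$\sigma$-analytic relations. We treat $t>0$; the case $t<0$ is the same and
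$t=0$ is trivial.

\emph{Leading orders.} Fix a solution $Z(t)$. Its Picard iterates $Z^{(l)}(t)$
are convergent Puiseux series for small $t\ge0$, because sums, products,
integration and the map $g\mapsto[g]_+^{3/2}$ preserve such germs. The vector
field is locally Lipschitz, so $Z-Z^{(l)}=O(t^{l+1})$. Hence each $r_n(Z(t))$
either is \emph{flat}, meaning $O(t^l)$ for all $l$, or is asymptotic to
$\beta_nt^{\alpha_n}$ with $\beta_n\ne0$ and rational $\alpha_n\ge0$.

Choose $l\ge1$ larger than all the $\alpha_n$. Then choose an integer $q\ge1$
such that $Z^{(l)}(\vartheta^q)$ is analytic in $\vartheta$ and all $q\alpha_n$
are even integers. With $\sigma=ql$, we have
$Z(\vartheta^q)=P_0(\vartheta)+O(\vartheta^{\sigma+1})$ for a polynomial $P_0$
of degree at most $\sigma$. The set of flat contacts, the exponents $\alpha_n$,
the signs of the $\beta_n$, and $q$ and $\sigma$ form discrete data with
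countably many possible values.

\emph{An analytic family for given data.} Let $\mathcal P$ be the set of
polynomial curves $P$ of degree at most $\sigma$ such that, for every nonflat
$n$, $r_n(P(\vartheta))$ has exact order $q\alpha_n$ and the prescribed sign.
It is open in an affine space. Let $\mathcal X$ be the vector field in which
only the forces with $\beta_n>0$ are kept. For those contacts,
\[
r_n(P(\vartheta)+\vartheta^\sigma\eta)
=\vartheta^{q\alpha_n}\big(\beta_n(P)+\vartheta\,\pi_n(\vartheta,\eta,P)\big)
\]
with $\pi_n$ a polynomial. So
$H(\vartheta,\eta,P)=\mathcal X(P(\vartheta)+\vartheta^\sigma\eta)$ extends
analytically across $\vartheta=0$, and $\partial_\eta H$ is divisible by
$\vartheta^\sigma$. The curve $P+\vartheta^\sigma\eta(\vartheta)$ solves
$\dot Z=\mathcal X(Z)$, with $t=\vartheta^q$, exactly when
\begin{equation}
\vartheta^\sigma\eta(\vartheta)=e(\vartheta,P)+\int_0^\vartheta
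qv^{q-1}\big[H(v,\eta(v),P)-H(v,0,P)\big]\,dv,\label{volterra}
\end{equation}
where $e=P(0)-P(\vartheta)+\int_0^\vartheta qv^{q-1}H(v,0,P)\,dv$.

Delete from $e$ its Taylor terms of degree at most $\sigma$. After division by
$\vartheta^\sigma$, Eq.~\eqref{volterra} becomes a contraction, with constant
$O(\varepsilon^q)$, on the holomorphic functions $\eta$ bounded by one on
$|\vartheta|<\varepsilon$. This holds uniformly for $P$ in a complex
neighborhood of any point of $\mathcal P$. We obtain an analytic function
$\widehat Z(\vartheta,P)=P(\vartheta)+\vartheta^\sigma\eta(\vartheta,P)$, and
countably many such neighborhoods cover $\mathcal P$. In each of them impose the
analytic conditions
\begin{equation}
e(\vartheta,P)=O(\vartheta^{\sigma+1}),\qquad
r_n(\widehat Z(\cdot,P))\equiv0\ \text{ for all flat }n .\label{cond}
\end{equation}
Shrinking the neighborhoods and $\varepsilon$ beforehand, we may assume that the
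nonflat overlaps keep their signs for $0<\vartheta<\varepsilon$. Under
Eq.~\eqref{cond}, $\widehat Z$ then solves the full system. So the triples
$(P(0),\vartheta^q,\widehat Z(\vartheta,P))$ form a $\sigma$-analytic subset of
the graph. Let $\mathcal G$ be the union of these sets over all data.

\emph{The given solution is included.} The solution $Z(t)$ satisfies
$\dot Z=\mathcal X(Z)$ up to a flat error. It therefore satisfies
Eq.~\eqref{volterra} up to a flat error, with $P=P_0$ and $\eta=O(\vartheta)$.
This gives the first condition in Eq.~\eqref{cond} for $P_0$. By Gronwall's
inequality, $\widehat Z(\vartheta,P_0)-Z(\vartheta^q)$ is flat. For a flat
contact, $r_n(\widehat Z(\cdot,P_0))$ is then both flat and analytic, so it
vanishes. This is the second condition. By uniqueness,
$\widehat Z(\vartheta,P_0)=Z(\vartheta^q)$ for small $\vartheta>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sard}]
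The undamped periodic solutions are given by $\varphi_{2\pi}Z=Z$, $\dot u_0=0$
and $\nu>0$. By Lemma~\ref{lem:flow}, those with a given value of the frozen
parameter form a countable union of analytic images of connected analytic
manifolds. On each manifold Eq.~\eqref{dW} reads $dW=W_\xi\,d\xi$. The set where
$d\xi=0$ is a countable union of connected submanifolds, on each of which $\xi$
and $W$ are constant. Its complement is covered by countably many coordinate
boxes with $\xi$ as one coordinate. On the $j$th box $W=g_j(\xi)$, where $g_j$
is $C^1$ and $g_j'(\xi)=W_\xi$.

It follows that $W$ takes only countably many values at each $\xi$. It is
therefore constant on each connected fiber of a monotone set. Over a compact
interval $I$, the resulting function $W(\xi)$ has a compact graph, so it is
continuous. Let $C_I$ bound $|W_\xi|$ on the monotone set over $I$.

Let $E_j$ be the set of $\xi\in I$ such that $W(\xi)=g_j(\xi)$ and
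$g_j'(\xi)=W_\xi$ at some point of the fiber. These sets are Borel, and they
cover $I$ up to a countable set. Replace them by disjoint Borel subsets with the
same union. For $\xi_1<\xi_2$ in $I$, the intermediate value theorem gives
\[
|W(\xi_2)-W(\xi_1)|\le\sum_j\big|g_j(E_j\cap[\xi_1,\xi_2])\big|
\le\sum_j\int_{E_j\cap[\xi_1,\xi_2]}|g_j'|\,d\xi\le C_I(\xi_2-\xi_1),
\]
where the bars around a set denote Lebesgue measure. So $W$ is Lipschitz on $I$.
Finally, $W'=g_j'$ at every density point of $E_j$ that lies in $E_j$ and at
which $W$ is differentiable. Almost every $\xi$ is such a point for some $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Nesterenko} V.~F. Nesterenko, \emph{Dynamics of Heterogeneous
Materials} (Springer, New York, 2001).

\bibitem{review} C. Chong, M.~A. Porter, P.~G. Kevrekidis, and C. Daraio,
J. Phys.: Condens. Matter \textbf{29}, 413003 (2017).

\bibitem{Boechler} N. Boechler, G. Theocharis, and C. Daraio, Nature Materials
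\textbf{10}, 665 (2011).

\bibitem{dimer} C. Hoogeboom, Y. Man, N. Boechler, G. Theocharis,
P.~G. Kevrekidis, I.~G. Kevrekidis, and C. Daraio, EPL \textbf{101}, 44003
(2013).

\bibitem{trimer} E.~G. Charalampidis, F. Li, C. Chong, J. Yang, and
P.~G. Kevrekidis, Math. Probl. Eng. \textbf{2015}, 830978 (2015);
arXiv:1411.0614.

\bibitem{Lydon} J. Lydon, G. Theocharis, and C. Daraio, Phys. Rev. E
\textbf{91}, 023208 (2015).

\bibitem{sonic} D. Pozharskiy, Y. Zhang, M.~O. Williams, D.~M. McFarland,
P.~G. Kevrekidis, A.~F. Vakakis, and I.~G. Kevrekidis, Phys. Rev. E \textbf{92},
063203 (2015).

\bibitem{global} D. Pozharskiy, I.~G. Kevrekidis, and P.~G. Kevrekidis,
arXiv:2407.19347.

\bibitem{Geniet} F. Geniet and J. Leon, Phys. Rev. Lett. \textbf{89}, 134102
(2002).

\bibitem{Khomeriki} R. Khomeriki, S. Lepri, and S. Ruffo, Phys. Rev. E
\textbf{70}, 066626 (2004).

\bibitem{Susanto} H. Susanto, SIAM J. Appl. Math. \textbf{69}, 111 (2008).

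\bibitem{Breunung} T. Breunung and G. Haller, Nonlinear Dyn. \textbf{98}, 1761
(2019); arXiv:1907.03605.

\bibitem{Garrido} P.~L. Garrido, T. Komorowski, J.~L. Lebowitz, and S. Olla,
arXiv:2503.23527.

\bibitem{Parlitz} U. Parlitz and W. Lauterborn, Phys. Lett. A \textbf{107}, 351
(1985).

\bibitem{Yagasaki} K. Yagasaki, Nonlinear Dyn. \textbf{18}, 129 (1999).

\bibitem{Dancer} E.~N. Dancer, Ann. Mat. Pura Appl. \textbf{178}, 225 (2000).

\bibitem{Bahri} A. Bahri, J. Eur. Math. Soc. \textbf{8}, 189 (2006).

\bibitem{Struwe} M. Struwe, Acta Math. \textbf{160}, 19 (1988).

\bibitem{Morawetz} C.~S. Morawetz, Proc. R. Soc. Lond. A \textbf{306}, 291
(1968).

\bibitem{Illner} R. Illner, Transport Theory Statist. Phys. \textbf{18}, 71
(1989).

\bibitem{LS} J. Leray and J. Schauder, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{51}, 45 (1934).

\bibitem{Toupin} R.~A. Toupin, Arch. Ration. Mech. Anal. \textbf{18}, 83 (1965).

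\bibitem{Kuratowski} K. Kuratowski, \emph{Topology}, Vols. I and II (Academic
Press, New York, 1966 and 1968), \S\S 29, 50 and 51.

\bibitem{Whitney} H. Whitney, Duke Math. J. \textbf{1}, 514 (1935).

\bibitem{Soucek} J. Sou\v{c}ek and V. Sou\v{c}ek, Comment. Math. Univ. Carolin.
\textbf{13}, 45 (1972).

\end{thebibliography}
\end{document}
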